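\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{array}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ff}{\mathbf{f}}

\begin{document}
\title{Symmetric Private Polynomial Computation\\ From the Remainder Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In symmetric Private Polynomial Computation (PPC), a user evaluates a secretly chosen polynomial of degree at most $G$ on files held by $N$ servers, and learns nothing else about the files. Zhu, Yan, Tang and Li treated $X$-secure $(N,K+X)$ Maximum Distance Separable (MDS) coded storage with $T$ colluding, $B$ Byzantine and $U$ unresponsive servers. They proved that the rate $\frac{E}{N-U}$, where $E=N-(G(K+X-1)+T+2B+U)$, is achievable over every finite field with at least $N+\max\{K,E\}$ elements. This paper gives a short proof of their theorem, including its bounds on common randomness, upload cost and complexity. The data are read as a single sequence, which is cut into blocks of length $K$ for storage and into blocks of length $E$ for retrieval. One application of the remainder theorem shows that the answers are the values of a uniformly random polynomial plus simple poles whose residues are the desired evaluations. Correctness and server-privacy are both read off from this identity. As a by-product, the number of query polynomials per server falls from $\frac{KE}{(\gcd(K,E))^2}$ to $\frac{K+E}{\gcd(K,E)}-1$.
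\end{abstract}

\begin{IEEEkeywords}
Private information retrieval, symmetric private polynomial computation, cross-subspace alignment, remainder theorem.
\end{IEEEkeywords}

\section{Introduction}
A user who asks remote servers to compute on their data may reveal a great deal through the choice of function. Private computation \cite{MM,SJ} seeks to hide that choice while downloading as little as possible. It extends Private Information Retrieval (PIR) \cite{Chor}, in which the function merely selects a file.

When the candidate functions are polynomials, the problem is called Private Polynomial Computation (PPC). Karpuk \cite{Karpuk} adapted star-product PIR \cite{Star} to PPC on systematically coded data, and Obead \emph{et al.} \cite{Obead} studied coded servers that do not collude. Raviv and Karpuk \cite{RK} used Lagrange encoding \cite{LCC} to handle secure storage together with colluding, Byzantine and unresponsive servers. Zhu, Yan, Tang and Li \cite{ZYTL} then removed a factor $\frac{K}{G(K+X-1)+1}$ from the rate of \cite{RK}, and also protected the files from the user. They named this symmetric problem U-B-MDS-XTSPPC. Their result \cite[Theorems 1 and 2]{ZYTL} is the subject of this paper.

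The proof in \cite{ZYTL} retrieves a group of columns of the data in each round. It therefore needs an array of evaluation points that is constrained along both rows and columns, and this array is built by a case analysis. Queries and masks are interpolated through the array. Secrecy is derived from a secret-sharing lemma, the invertibility of generalized Cauchy matrices, and several mutual information calculations. The later multi-user scheme \cite{ZYT} relies on the same array and lemmas. For PIR, Jia and Jafar \cite{JJ} had reached the corresponding rate by a different route, with poles of higher order and successive interference cancellation.

Two observations make these steps unnecessary.
\begin{enumerate}
\item \emph{Retrieve the data in the order in which they are stored.} Rows and rounds are then intervals of one sequence, so it suffices to repeat a list of evaluation points periodically. Each round also meets fewer rows, which lowers the upload cost.
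\item \emph{Divide instead of interpolating.} For any polynomial $h$, the remainder theorem gives
\begin{equation}\label{eq:rem}
\frac{h(\alpha)}{\alpha-\beta}=\frac{h(\beta)}{\alpha-\beta}+\text{a polynomial of lower degree}.
\end{equation}
Adding a random polynomial erases the last term and leaves exactly the value $h(\beta)$. The user has the servers perform this division simply by scaling the desired function with public constants.
\end{enumerate}

The building blocks are known. The storage code is the packed form \cite{FY} of Shamir's secret sharing \cite{Shamir}, as in \cite{LCC,RK}; see also \cite{Henry} for its use in PIR. We take from \cite{ZYTL} the idea of encoding different rows at different points, which has a counterpart in multiparty computation \cite{GPS}. Cyclic reuse of a small set of points appears in \cite{ZYTL,FSL}. Hiding a scaled function under Reed-Solomon (RS) noise follows \cite{Star,Karpuk,RK}. Placing the desired symbols at poles and the interference in a polynomial is cross-subspace alignment \cite{CSA,Batch}, treated in the language of function fields in \cite{MKH}, and masking that polynomial is the noise alignment of \cite{NA}. The contribution here is the retrieval order, and the use of \eqref{eq:rem} on Lagrange coded data to reduce the theorem of \cite{ZYTL} to one identity.

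Section \ref{sec:model} recalls the problem, and Section \ref{sec:scheme} gives the scheme and the identity. Section \ref{sec:proof} deduces the theorem. Section \ref{sec:comp} compares the two proofs, and Section \ref{sec:concl} concludes.

We use the following notation.
\begin{itemize}
\item $[m:n]=\{m,\ldots,n\}$ and $[n]=[1:n]$. A set used as a subscript collects the corresponding variables.
\item Entropy is measured in $q$-ary units. The zero polynomial has degree $-\infty$, and $p'$ is the formal derivative of $p$.
\end{itemize}

\section{System Model}\label{sec:model}
The model is that of \cite{ZYTL}. The dataset $\mathbf{W}$ consists of $M$ independent files, each a uniformly random $L\times K$ matrix over $\Fq$. The designer may choose $L$. We number the $LK$ positions \emph{row by row}, and write $\mathbf{w}_j\in\Fq^M$ for the entries of the $M$ files at position $j$. There are $N\geq K+X$ servers, and server $n$ stores $\mathbf{y}_n$.

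The candidates $\phi^{(1)},\ldots,\phi^{(P)}\in\Fq[x_1,\ldots,x_M]$ are arbitrary public polynomials of maximum degree $G$. Let $\cP$ be their linear span and $F=\dim\cP$. The user holds an index $\theta\in[P]$ and wants
\begin{equation*}
\mathbf{V}=(v_j)_{j\in[LK]},\qquad v_j=\phi^{(\theta)}(\mathbf{w}_j).
\end{equation*}
The servers share a randomness $\mathcal{F}$ that is independent of the storage and unknown to the user.

In each round $s\in[S]$, server $n$ receives a query $\mathbf{q}_n^s$, and the scheme prescribes an answer $A_n^s$ as a function of $(\mathbf{q}_n^s,\mathbf{y}_n,\mathcal{F})$. Up to $U$ servers stay silent, and up to $B$ others replace their answers arbitrarily. These two sets are not known in advance and may vary with $s$. Write $\mathbf{q}$ for all the queries, $\mathbf{A}$ for all the prescribed answers, and $\widehat{\mathbf{A}}$ for the answers actually sent. A U-B-MDS-XTSPPC scheme must meet five requirements.
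\begin{itemize}
\item \textbf{MDS Property:} $H(\mathbf{y}_n)=ML$ for all $n$, and the contents of any $K+X$ servers determine $\mathbf{W}$.
\item \textbf{$X$-Security:} $I(\mathbf{y}_{\mathcal{X}};\mathbf{W})=0$ for every set $\mathcal{X}$ of $X$ servers.
\item \textbf{Correctness:} The user recovers $\mathbf{V}$ from $(\mathbf{q},\widehat{\mathbf{A}})$.
\item \textbf{User-Privacy:} $I(\{\mathbf{q}_{\mathcal{T}}^s\}_{s\in[S]};\theta)=0$ for every set $\mathcal{T}$ of $T$ servers.
\item \textbf{Server-Privacy:} $I(\mathbf{q},\widehat{\mathbf{A}};\mathbf{W}\mid\mathbf{V})=0$ for every $\theta$.
\end{itemize}

The PPC rate $R_p$ is $LK$ divided by the total download, which is taken from $N-U$ responsive servers in each round. The secrecy rate is $R_s=H(\mathcal{F})/(LK)$, and the upload cost is $C_u=\sum_{s,n}H(\mathbf{q}_n^s)$. The complexities $\mathcal{C}_q$, $\mathcal{C}_s$ and $\mathcal{C}_d$ count the field operations needed to form all the queries, to compute all the answers of one server, and to decode $\mathbf{V}$.

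\begin{Remark}\label{rem:conv}
Two conventions are used in the proofs of \cite{ZYTL}, and we adopt both.

First, for server-privacy only, the faults are assumed to carry no additional information about the files:
\begin{equation}\label{eq:faults}
I(\widehat{\mathbf{A}};\mathbf{W}\mid\mathbf{V},\mathbf{q},\mathbf{A})=0\quad\text{for every }\theta.
\end{equation}
This is step $(d)$ of the server-privacy proof in \cite{ZYTL}. Some such assumption is unavoidable, since for $X=0$ a Byzantine server could hand its stored symbols to the user.

Second, a member of $\cP$ is identified, free of charge, with its $F$ coordinates when it is formed and sent, and with its monomial coefficients when it is evaluated. One evaluation costs $\mathcal{O}(G^M)$ operations.\footnote{Each nonconstant monomial is a lower one times a variable, so the cost is proportional to the number of monomials, $\prod_{i=1}^{M}(1+G/i)$. This is at most $2G^M$ for $G\geq2$. For $G=1$ it is $M+1$, and the bound $\mathcal{O}(G^M)$ must be read with $M$ fixed, both here and in \cite{ZYTL}.}
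\end{Remark}

\section{U-B-MDS-XTSPPC Scheme Based on the Remainder Theorem}\label{sec:scheme}
Apart from \eqref{eq:rem}, feasibility needs only the following textbook fact.

\begin{Lemma}[Interpolation]\label{lem:interp}
Evaluation at $k$ distinct points of $\Fq$ is a bijection from the polynomials of degree less than $k$ onto $\Fq^k$.
\end{Lemma}
\begin{IEEEproof}
The difference of two such polynomials cannot have $k$ roots unless it is zero, and both sets have $q^k$ elements.
\end{IEEEproof}

The lemma applies coordinate by coordinate to polynomials with coefficients in $\Fq^M$ or in $\cP$. From now on, put
\begin{equation*}
d=G(K+X-1)+T,\qquad E=N-d-2B-U,\qquad L=\frac{E}{\gcd(K,E)},\qquad S=\frac{K}{\gcd(K,E)},
\end{equation*}
and assume $E\geq1$ and $q\geq N+\max\{K,E\}$. These are the parameters and hypotheses of \cite{ZYTL}. Note that $LK=SE$.

\subsection{Public Elements}
Cut the positions $[LK]$ into intervals in two ways:
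\begin{equation*}
\cI_\ell=[(\ell-1)K+1:\ell K]\quad(\ell\in[L]),\qquad
\cJ_s=[(s-1)E+1:sE]\quad(s\in[S]).
\end{equation*}
The interval $\cI_\ell$ is row $\ell$, and $\cJ_s$ will be retrieved in round $s$. Let $\cL_s$ be the set of rows $\ell$ for which $\cI_\ell$ meets $\cJ_s$.

Choose distinct $\alpha_1,\ldots,\alpha_N\in\Fq$. List the other $q-N$ field elements, and repeat the list periodically to obtain $\beta_1,\beta_2,\ldots$. Since $q-N\geq\max\{K,E\}$, the points $\beta_j$ are distinct within each $\cI_\ell$ and within each $\cJ_s$.

\subsection{Secure Storage Codes}
Independently for each row $\ell$, draw a vector $\ff_\ell(\alpha)$ of $M$ polynomials of degree less than $K+X$, uniformly subject to
\begin{equation}\label{eq:store}
\ff_\ell(\beta_j)=\mathbf{w}_j,\qquad j\in\cI_\ell.
\end{equation}
Such vectors exist by Lemma \ref{lem:interp}. Server $n$ stores $\mathbf{y}_n=(\ff_1(\alpha_n),\ldots,\ff_L(\alpha_n))$.

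\subsection{Construction of the Scheme}
In round $s$, for each $\ell\in\cL_s$, the user draws fresh independent uniform elements $r^s_{\ell,0},\ldots,r^s_{\ell,T-1}$ of $\cP$. The query $\mathbf{q}_n^s$ consists of the polynomials
\begin{equation}\label{eq:query}
\rho^s_{\ell,n}=\sum_{j\in\cI_\ell\cap\cJ_s}\frac{\phi^{(\theta)}}{\alpha_n-\beta_j}+\sum_{t=0}^{T-1}\alpha_n^t\,r^s_{\ell,t}\ \in\cP,\qquad \ell\in\cL_s.
\end{equation}
Let $z^1,\ldots,z^S\in\Fq[\alpha]$ be uniform polynomials of degree less than $d$, independent of each other and of everything above. The common randomness is $\mathcal{F}=(z^s(\alpha_n))_{s\in[S],n\in[N]}$. Server $n$ answers
\begin{equation}\label{eq:answer}
A_n^s=\sum_{\ell\in\cL_s}\rho^s_{\ell,n}\big(\ff_\ell(\alpha_n)\big)+z^s(\alpha_n).
\end{equation}

The next lemma is the only calculation in the proof of feasibility.

\begin{Lemma}\label{lem:key}
Fix $\theta$. There are polynomials $\tilde z^1,\ldots,\tilde z^S$ of degree less than $d$, jointly uniform and independent of $(\mathbf{W},\mathbf{q})$, such that
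\begin{equation}\label{eq:key}
A_n^s=\sum_{j\in\cJ_s}\frac{v_j}{\alpha_n-\beta_j}+\tilde z^s(\alpha_n),\qquad s\in[S],\ n\in[N].
\end{equation}
\end{Lemma}
\begin{IEEEproof}
Substitute \eqref{eq:query} into \eqref{eq:answer}. Each $j\in\cJ_s$ lies in exactly one row, so \eqref{eq:key} holds with $\tilde z^s=z^s+g^s$, where
\begin{equation*}
g^s(\alpha)=\sum_{\ell\in\cL_s}\Bigg(\sum_{j\in\cI_\ell\cap\cJ_s}\frac{\phi^{(\theta)}(\ff_\ell(\alpha))-v_j}{\alpha-\beta_j}+\sum_{t=0}^{T-1}\alpha^t\,r^s_{\ell,t}(\ff_\ell(\alpha))\Bigg).
\end{equation*}
By \eqref{eq:store}, each numerator vanishes at the corresponding $\beta_j$, so $g^s$ is a polynomial. A member of $\cP$ composed with $\ff_\ell$ has degree at most $G(K+X-1)=d-T$, so $\deg g^s<d$. Finally, condition on $\mathbf{W}$, on all the $\ff_\ell$ and on all the $r^s_{\ell,t}$. This fixes $\mathbf{q}$ and all the $g^s$. The tuple $(\tilde z^s)_s$ is then a translate of the uniform tuple $(z^s)_s$, and hence is uniform.
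\end{IEEEproof}

\subsection{Illustrative Example}
Take the parameters of the example in \cite{ZYTL}: $N=21$, $K=4$, $X=G=M=T=2$ and $B=U=1$. Then $d=12$, $E=6$, $L=3$ and $S=2$. Over $\mathbb{F}_{27}$ the sequence $(\beta_j)$ has period $6$, so the three rows are encoded at
\begin{equation*}
(\beta_1,\beta_2,\beta_3,\beta_4),\qquad(\beta_5,\beta_6\mid\beta_1,\beta_2),\qquad(\beta_3,\beta_4,\beta_5,\beta_6),
\end{equation*}
where the bar separates the two rounds. Fix a server $n$ and put $c_j=1/(\alpha_n-\beta_j)$. Apart from noise, its first query is $(c_1+\cdots+c_4)\phi^{(\theta)}$ for row 1 and $(c_5+c_6)\phi^{(\theta)}$ for row 2. Its second query is $(c_1+c_2)\phi^{(\theta)}$ for row 2 and $(c_3+\cdots+c_6)\phi^{(\theta)}$ for row 3. The answers are
\begin{equation*}
A_n^1=c_1v_1+\cdots+c_6v_6+\tilde z^1(\alpha_n),\qquad
A_n^2=c_1v_7+\cdots+c_6v_{12}+\tilde z^2(\alpha_n).
\end{equation*}
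Each round has $6+12=18$ unknowns, which the user finds from $20$ answers containing at most one error. Thus $R_p=\frac{3}{10}$ and $R_s=2$, as in \cite{ZYTL}, with four query polynomials per server instead of six.

\section{Feasibility and Performance of the Scheme}\label{sec:proof}
The following standard algorithms are used only to count operations. Put $\Lambda=N(\log N)^2\log\log N$.

\begin{Lemma}[{\cite[Ch.~10]{GG}, \cite{Gao}}]\label{lem:fast}
Each of the following takes $\mathcal{O}(\Lambda)$ operations in $\Fq$: expanding a product of at most $N$ linear factors; evaluating a polynomial of degree at most $N$ at up to $N$ points; and recovering a polynomial of degree less than $k$ from its values at $n\leq N$ distinct points, when at most $(n-k)/2$ of the values are wrong.
\end{Lemma}

\begin{Theorem}\label{thm:feas}
The scheme of Section \ref{sec:scheme} satisfies the MDS property, $X$-security, correctness against $B$ Byzantine and $U$ unresponsive servers, user-privacy against $T$ colluding servers, and server-privacy.
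\end{Theorem}
\begin{IEEEproof}
We check the requirements in turn.

\subsubsection*{$X$-Security and MDS Property}
Fix $\mathbf{W}$ and a set $\mathcal{X}$ of $X$ servers. By Lemma \ref{lem:interp}, every choice of the values $(\ff_\ell(\alpha_n))_{n\in\mathcal{X}}$ comes from exactly one $\ff_\ell$ satisfying \eqref{eq:store}. So $\mathbf{y}_{\mathcal{X}}$ is uniform whatever $\mathbf{W}$ is. By the same bijection, uniform files give independent uniform $\ff_\ell$, whence $H(\mathbf{y}_n)=ML$. Any $K+X$ servers determine each $\ff_\ell$, and therefore $\mathbf{W}$.

\subsubsection*{Correctness}
Let $p_s(\alpha)=\prod_{j\in\cJ_s}(\alpha-\beta_j)$. By \eqref{eq:key}, $p_s(\alpha_n)A_n^s$ is the value at $\alpha_n$ of the polynomial
\begin{equation*}
\zeta^s(\alpha)=\sum_{j\in\cJ_s}v_j\,\frac{p_s(\alpha)}{\alpha-\beta_j}+p_s(\alpha)\,\tilde z^s(\alpha),
\end{equation*}
whose degree is less than $E+d=N-U-2B$. The user has $N-U$ of these values, at most $B$ of them wrong. Two polynomials of degree less than $N-U-2B$ that each miss at most $B$ of the received values agree at $N-U-2B$ points, and so are equal. The user therefore finds $\zeta^s$. As the roots of $p_s$ are simple, this gives
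\begin{equation}\label{eq:decode}
v_j=\zeta^s(\beta_j)/p_s'(\beta_j),\qquad j\in\cJ_s.
\end{equation}
Each round is decoded on its own, so the rounds may run concurrently and may have different faulty servers.

\subsubsection*{User-Privacy}
By Lemma \ref{lem:interp}, the values of the second sum in \eqref{eq:query} at any $T$ servers are uniform on $\cP^T$. They are independent for different pairs $(\ell,s)$. Hence all the queries of these servers are jointly uniform whatever $\theta$ is.

\subsubsection*{Server-Privacy}
Fix $\theta$. The queries are independent of $\mathbf{W}$. So, by Lemma \ref{lem:key}, $(\mathbf{q},\mathbf{A})$ is a function of $\mathbf{V}$ and of the tuple $(\mathbf{q},\tilde z^1,\ldots,\tilde z^S)$, which is independent of $\mathbf{W}$. Thus $I(\mathbf{q},\mathbf{A};\mathbf{W}\mid\mathbf{V})=0$, and adding \eqref{eq:faults} gives $I(\mathbf{q},\mathbf{A},\widehat{\mathbf{A}};\mathbf{W}\mid\mathbf{V})=0$.
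\end{IEEEproof}

\begin{Theorem}\label{thm:perf}
Let the candidates be any polynomials of maximum degree $G$ spanning a space of dimension $F$. Suppose that $E=N-(G(K+X-1)+T+2B+U)>0$, and put $Q=\frac{K+E}{\gcd(K,E)}-1$. Over every field of size $q\geq N+\max\{K,E\}$, the scheme achieves
\begin{IEEEeqnarray*}{rl}
\text{PPC Rate:}\quad& R_p=E/(N-U),\\
\text{Secrecy Rate:}\quad& R_s=(G(K+X-1)+T)/E,\\
\text{Upload Cost:}\quad& C_u\leq QNF,\\
\text{Query Complexity:}\quad& \mathcal{C}_q=\mathcal{O}\big(QFN(\log N)^2\log\log N\big),\\
\text{Server Computation Complexity:}\quad& \mathcal{C}_s=\mathcal{O}\big(QG^M\big),\\
\text{Decoding Complexity:}\quad& \mathcal{C}_d=\mathcal{O}\big(KN(\log N)^2\log\log N/\gcd(K,E)\big).
\end{IEEEeqnarray*}
Moreover, $Q\leq\frac{KE}{(\gcd(K,E))^2}$, with equality only if one of $K$ and $E$ divides the other.
\end{Theorem}

Replacing $Q$ by this upper bound gives the bounds of \cite[Theorem 2]{ZYTL}.

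\begin{IEEEproof}
We have $Q=L+S-1=LS-(L-1)(S-1)$, which proves the last assertion.

\subsubsection*{PPC Rate and Secrecy Rate}
A round yields $E$ evaluations. It downloads $N-U$ symbols and uses the values of $z^s$, whose joint entropy is $d$.

\subsubsection*{Upload Cost}
A server receives one member of $\cP$, that is, $F$ symbols, for each nonempty set $\cI_\ell\cap\cJ_s$. These sets are the pieces into which $[LK]$ is cut by $L-1$ row boundaries and $S-1$ round boundaries. So there are at most $Q$ of them.

\subsubsection*{System Complexity}
For one piece, the coefficient of $\phi^{(\theta)}$ in \eqref{eq:query} is $p'(\alpha_n)/p(\alpha_n)$, where $p(\alpha)=\prod_{j\in\cI_\ell\cap\cJ_s}(\alpha-\beta_j)$. The user expands $p$, and evaluates $p$, $p'$ and the $F$ coordinates of the noise at $\alpha_1,\ldots,\alpha_N$. By Lemma \ref{lem:fast}, forming the $N$ query polynomials of the piece thus costs $\mathcal{O}(F\Lambda)$. Over all rounds, a server performs at most $Q$ evaluations and $Q$ additions in \eqref{eq:answer}, which costs $\mathcal{O}(QG^M)$ by Remark \ref{rem:conv}. To decode a round, the user expands and evaluates $p_s$, recovers $\zeta^s$, and evaluates $\zeta^s$ and $p_s'$ for \eqref{eq:decode}. By Lemma \ref{lem:fast}, the $S$ rounds cost $\mathcal{O}(S\Lambda)$.
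\end{IEEEproof}

\begin{Remark}
The encoding of a row does not depend on $G$, $T$, $B$ or $U$, and the proof of Theorem \ref{thm:feas} uses nothing about $L$ and $S$ except $LK=SE$. The same stored data therefore serve every choice of these four parameters for which $1\leq E\leq q-N$ and $E$ divides $LK$.
\end{Remark}

\section{Comparison of Proofs and Performance}\label{sec:comp}
Table \ref{tab:comp} shows what replaces each part of the proof in \cite{ZYTL}. The two schemes are close relatives. After multiplication by $p_s(\alpha_n)$, the queries \eqref{eq:query} are values of polynomials in $\alpha$ of degree less than $E+T$, as they are in \cite{ZYTL}. Keeping the denominators separates the desired symbols from the noise: both masks become unconstrained random polynomials, and \eqref{eq:key} displays the whole distribution of the answers.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
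\caption{The two proofs compared}\label{tab:comp}
\begin{tabular}{|l|p{6.6cm}|p{4.6cm}|}
\hline
 & Zhu \emph{et al.} \cite{ZYTL} & This paper\\ \hline
Public elements & An $L\times(K+X)$ array under four conditions, built separately for $K\geq E$ and $K<E$ & One periodic sequence\\ \hline
Queries & Interpolation through $E+T$ points & A multiple of $\phi^{(\theta)}$ plus RS noise\\ \hline
Server mask & Interpolation through $E+d$ points & A uniform polynomial\\ \hline
$X$-security, user-privacy & Secret-sharing lemma, generalized Cauchy matrices, mutual information calculations & Lemma \ref{lem:interp}\\ \hline
Server-privacy & An eight-step mutual information calculation & Read off from \eqref{eq:key}\\ \hline
Query polynomials per server & $LS$ & $L+S-1$\\ \hline
\end{tabular}
\end{table}

The PPC rate, secrecy rate, field size, file size, number of rounds and decoding complexity are the same for both schemes. The bounds on upload cost, query complexity and server computation are multiplied by $\frac{L+S-1}{LS}$. For $K=10$ and $E=11$, for instance, a server handles $20$ query polynomials instead of $110$. This saving is in the number of polynomials, so it does not depend on how their representation or evaluation is charged.

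\section{Conclusion}\label{sec:concl}
The achievability theorem of Zhu, Yan, Tang and Li follows from interpolation and the remainder theorem once the data are retrieved in the order in which they are stored. The resulting proof recovers all of their bounds, and improves three of them whenever neither of $K$ and $E$ divides the other. It concerns achievability only, and does not address the optimality conjectured in \cite{ZYTL}.

\begin{thebibliography}{99}
\bibitem{MM} M. Mirmohseni and M. A. Maddah-Ali, ``Private function retrieval,'' in \emph{Proc. Iran Workshop on Communication and Information Theory}, 2018.
\bibitem{SJ} H. Sun and S. A. Jafar, ``The capacity of private computation,'' \emph{IEEE Trans. Inf. Theory}, vol. 65, no. 6, 2019.
\bibitem{Chor} B. Chor, E. Kushilevitz, O. Goldreich, and M. Sudan, ``Private information retrieval,'' \emph{J. ACM}, vol. 45, no. 6, 1998.
\bibitem{Karpuk} D. Karpuk, ``Private computation of systematically encoded data with colluding servers,'' arXiv:1801.02194, 2018.
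\bibitem{Star} R. Freij-Hollanti, O. W. Gnilke, C. Hollanti, and D. A. Karpuk, ``Private information retrieval from coded databases with colluding servers,'' \emph{SIAM J. Appl. Algebra Geom.}, vol. 1, 2017.
\bibitem{Obead} S. A. Obead, H.-Y. Lin, E. Rosnes, and J. Kliewer, ``Private function computation for noncolluding coded databases,'' arXiv:2003.10007, 2020.
\bibitem{RK} N. Raviv and D. A. Karpuk, ``Private polynomial computation from Lagrange encoding,'' arXiv:1812.04142, 2018.
\bibitem{LCC} Q. Yu, S. Li, N. Raviv, S. M. M. Kalan, M. Soltanolkotabi, and S. A. Avestimehr, ``Lagrange coded computing: Optimal design for resiliency, security, and privacy,'' in \emph{Proc. AISTATS}, 2019, pp. 1215--1225.
\bibitem{ZYTL} J. Zhu, Q. Yan, X. Tang, and S. Li, ``Symmetric private polynomial computation from Lagrange encoding,'' arXiv:2010.09326, 2020.
\bibitem{ZYT} J. Zhu, Q. Yan, and X. Tang, ``Multi-user blind symmetric private information retrieval from coded servers,'' arXiv:2111.00467, 2021.
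\bibitem{JJ} Z. Jia and S. A. Jafar, ``$X$-secure $T$-private information retrieval from MDS coded storage with Byzantine and unresponsive servers,'' arXiv:1908.10854, 2019.
\bibitem{FY} M. Franklin and M. Yung, ``Communication complexity of secure computation,'' in \emph{Proc. ACM STOC}, 1992.
\bibitem{Shamir} A. Shamir, ``How to share a secret,'' \emph{Commun. ACM}, vol. 22, no. 11, 1979.
\bibitem{Henry} R. Henry, ``Polynomial batch codes for efficient IT-PIR,'' \emph{Proc. Privacy Enhancing Technologies}, vol. 2016, no. 4, pp. 202--218, 2016.
\bibitem{GPS} V. Goyal, A. Polychroniadou, and Y. Song, ``Sharing transformation and dishonest majority MPC with packed secret sharing,'' in \emph{Proc. CRYPTO}, 2022.
\bibitem{FSL} Z. Jia and S. A. Jafar, ``$X$-secure $T$-private federated submodel learning with elastic dropout resilience,'' arXiv:2010.01059, 2020.
\bibitem{CSA} Z. Jia, H. Sun, and S. A. Jafar, ``Cross subspace alignment and the asymptotic capacity of $X$-secure $T$-private information retrieval,'' arXiv:1808.07457, 2018.
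\bibitem{Batch} Z. Jia and S. A. Jafar, ``Cross subspace alignment codes for coded distributed batch computation,'' arXiv:1909.13873, 2019.
\bibitem{MKH} O. Makkonen, D. Karpuk, and C. Hollanti, ``Algebraic geometry codes for cross-subspace alignment in private information retrieval,'' arXiv:2405.18052, 2024.
\bibitem{NA} Z. Chen, Z. Jia, Z. Wang, and S. A. Jafar, ``GCSA codes with noise alignment for secure coded multi-party batch matrix multiplication,'' arXiv:2002.07750, 2020.
\bibitem{GG} J. von zur Gathen and J. Gerhard, \emph{Modern Computer Algebra}, 3rd ed. Cambridge University Press, 2013.
\bibitem{Gao} S. Gao, ``A new algorithm for decoding Reed-Solomon codes,'' in \emph{Communications, Information and Network Security}. Kluwer, 2003, pp. 55--68.
\end{thebibliography}

\end{document}
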